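\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ov}{\overline}
\newcommand{\del}{\partial}
\newcommand{\db}{\ov\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}

\newcommand{\introRef}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem \introRef}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary \introRef}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
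\newtheorem*{definition*}{Definition}

\title[Bott-Chern cohomology of manifolds with a shell]{Bott-Chern cohomology of compact manifolds with a global strongly pseudoconvex shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the Dolbeault and Bott-Chern cohomology of every compact complex manifold of dimension at least three which contains a non-separating strongly pseudoconvex hypersurface. The Fr\"olicher spectral sequence degenerates at the first page, and both cohomologies are read off from a mixed Hodge structure attached to an isolated singularity and a contraction of it. No metric is assumed. We recover the Bott-Chern numbers of Vaisman manifolds and obtain those of all Kato manifolds. Finally, we give an example lying outside these classes.
\end{abstract}
\maketitle

\section{Introduction}

On a compact K\"ahler manifold, the de Rham, Dolbeault and Bott-Chern cohomologies carry the same information. This fails for locally conformally K\"ahler (LCK) manifolds which are not K\"ahler, and their Bott-Chern cohomology
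\[H_{BC}^{\bullet,\bullet}(X)=(\ker\del\cap\ker\db)/\operatorname{Im}\del\db\]
is known only for special classes. Even the degeneration of their Fr\"olicher spectral sequence at the first page is a conjecture, due to Ornea and Verbitsky (see \cite[Conjecture 1.1]{Pe}).

The best understood class is that of Vaisman manifolds. Tsukada \cite{Tsu} computed their Dolbeault cohomology. Istrati and Otiman \cite{IO} computed their Bott-Chern cohomology, in terms of the primitive basic Hodge numbers $h_0^{p,q}$ of the canonical foliation. Stelzig and Wilson \cite{SW} then determined the whole double complex, for Vaisman manifolds and their small deformations. Deformation to a Vaisman manifold has also been used for primary Hopf manifolds \cite{IO2} and for LCK manifolds with potential, see \cite[Corollary 31.28]{OV} and \cite[Section 7]{GO}. Kato manifolds are out of reach of this method. Perri \cite{Pe} recently proved the degeneration for them, computed their Hodge numbers, and identified their Bott-Chern cohomology with the Dolbeault cohomology in certain degrees.

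The purpose of this paper is to show that all these results come from one property of the complex structure, studied for surfaces by Kato \cite{K2}.

\begin{definition*}
A \emph{shell} in a compact connected complex manifold $X$ is a compact connected strongly pseudoconvex real hypersurface $\Sigma$ such that $X\setminus\Sigma$ is connected.
\end{definition*}

Vaisman manifolds, and more generally LCK manifolds with potential, have shells. Kato manifolds \cite{K1} are by definition those having a standard sphere as a shell. Throughout the paper we assume $n=\dim X\geq3$.

If $X$ has a shell, then it has a \emph{conical} one, which is the link of a normal isolated singularity $(V,o)$ (Proposition \ref{prop:shell}). The cohomology of a link has a classical mixed Hodge structure. Cutting $X$ along $\Sigma$ gives a manifold $Y$ with two boundary inclusions $i_\pm:\Sigma\to Y$, and we put
\[\delta_k=i_+^*-i_-^*:H^k(Y)\to H^k(\Sigma).\]

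\renewcommand{\introRef}{\ref{thm:Dol}}
\begin{theorem*}
If $X$ has a shell, then its Fr\"olicher spectral sequence degenerates at the first page. For a conical shell, $H^k(Y)$ and $H^k(X)$ carry real mixed Hodge structures, the latter with the usual Hodge filtration $F$, such that
\[0\to\coker\delta_{k-1}\to H^k(X)\to\ker\delta_k\to0\]
is an exact sequence of mixed Hodge structures.
\end{theorem*}

In particular, the conjecture of Ornea and Verbitsky holds for every LCK manifold with a shell. The mixed Hodge structure of $H^k(X)$ comes from an explicit complex, built from the exceptional sets of resolutions of $V$. It determines the Bott-Chern cohomology.

\renewcommand{\introRef}{\ref{thm:BC}}
\begin{theorem*}
Let $X$ have a conical shell $\Sigma$. For all $p,q$ there is an exact sequence
\[0\to\frac{H^{p+q-1}(X,\CC)}{F^p+\ov F^q}\to H^{p,q}_{BC}(X)\to (F^p\cap\ov F^q)H^{p+q}(X,\CC)\to0.\]
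Assume that $H^k(\Sigma)$ is pure of weight $k$ for $k<n$, and let $c^{p,q}$, $p+q<n$, be the Hodge numbers of $\coker\delta_{p+q}$. Then
\[h^{p,q}_{BC}(X)-h^{p,q}_{\db}(X)=\begin{cases}c^{p-1,q-1}-c^{p,q-1}&p+q<n\\ c^{p-1,q-1}&p+q=n\\ c^{n-p-1,n-q}&p+q>n.\end{cases}\]
For $p+q\in\{n,n+1\}$ we assume here in addition that $\coker\delta_{n-1}=0$ or that $X$ is LCK with potential.
\end{theorem*}

For LCK manifolds with potential, this gives the formula of \cite[Theorem 4.2]{IO} with $c^{p,q}$ in place of $h_0^{p,q}$, without any deformation argument (Corollary \ref{cor:pot}). For Kato manifolds it settles all bidegrees:

\renewcommand{\introRef}{\ref{cor:Kato}}
\begin{corollary*}
A Kato manifold satisfies $h^{p,q}_{BC}=h^{p,q}_{\db}$, with exactly three exceptions:
\[h_{BC}^{0,1}=h_{\db}^{0,1}-1,\qquad h_{BC}^{1,1}=h_{\db}^{1,1}+1,\qquad h_{BC}^{n-1,n}=h_{\db}^{n-1,n}+1.\]
\end{corollary*}

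In Section \ref{sec:ex} we construct a threefold with a shell and with $b_1=2$. It is bimeromorphic neither to a Kato manifold nor to an LCK manifold with potential. Its link has non-pure cohomology, and it shows that the purity assumption above cannot be dropped.

Two questions are left open. We do not prove the conjecture for LCK manifolds without a shell. We also do not know whether the additional assumption in degrees $n$ and $n+1$ is needed.

The proof starts from Rossi's filling theorem, which produces a contraction $f$ of $V$, in general not invertible. Such fillings were introduced in LCK geometry by Ornea and Verbitsky \cite{OV10}. When $V$ is smooth, the main point is to invert $1-f^*$ on holomorphic forms, as Mall \cite{Ma} did for Hopf manifolds and Perri \cite{Pe} for Kato manifolds. When $V$ is singular, one has to invert it on all the cohomology groups of the Du Bois complex of $(V,o)$, although $f$ need not lift to a self-map of any resolution. This is the technical part of the paper (Proposition \ref{prop:key}), and we obtain it from the Chern-Levine-Nirenberg inequality. The Du Bois complex of singularities with a \emph{finite} contraction is studied, for a different purpose, in \cite{End}.

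\section{Preliminaries and Notation}

In this section we recall the mixed Hodge theory that we need, and then attach a contraction to a shell.

\subsection{Filtered complexes}
By a complex we mean a real complex $K$ with a decreasing filtration $F$ on $K\otimes\CC$, finite in each degree. A \emph{weak equivalence} is a real filtered morphism inducing an isomorphism on $H(\gr_F)$. We write $\fib(u)=\operatorname{cone}(u)[-1]$. The filtration is \emph{strict} if all the maps $H(F^pK)\to H(K\otimes\CC)$ are injective.

We denote by $\cA(Z)$ the smooth forms on a complex manifold $Z$, with the usual filtration. For a compact subset of a manifold, the same notation stands for germs of forms along it. The Fr\"olicher spectral sequence of $X$ degenerates at the first page exactly when $F$ is strict on $\cA(X)$. In that case Serre duality shows that
\begin{equation}\label{eq:dual}
F^pH^k(X)\ \text{ and }\ F^{n+1-p}H^{2n-k}(X)\ \text{ are the annihilators of each other.}
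\end{equation}

A \emph{mixed Hodge complex} has in addition a real increasing filtration $W$, such that $F$ is strict on each $\gr^W_m$ and $H^k(\gr^W_m)$ is a pure Hodge structure of weight $k+m$. Then $F$ is strict and the cohomology groups are mixed Hodge structures. If $u$ is a morphism of mixed Hodge complexes, then $\fib(u)$ is a mixed Hodge complex and the long exact sequence is one of mixed Hodge structures. See \cite[Section 8.1]{De} or \cite[Chapter 3]{PS}.

\subsection{Pairs and logarithmic forms}
Let $Z$ be an $n$-dimensional complex manifold and $D\subset Z$ a compact Moishezon analytic subset, for instance a fibre of a modification. Choose a proper hypercovering $D_\bullet\to D$ by projective manifolds. The total complex $\cA(D_\bullet)$ is a mixed Hodge complex computing $H(D)$, with $\gr^W_{-i}=\cA(D_i)[-i]$. Given finitely many maps $D\to D'$ and a hypercovering of $D'$, one can choose $D_\bullet$ so that all of them lift \cite[Section 6.2]{De}. Put
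\[S(Z,D)=\fib\big(\cA(Z)\to\cA(D_\bullet)\big),\qquad \cH^{p,q}(Z,D)=H^{p+q}(\gr_F^pS(Z,D)).\]
These are the hypercohomology groups of the Du Bois complex of the pair. They have the following properties (\cite{DB}, \cite[Chapter 7]{PS}, and \cite{GN} for analytic spaces).
\begin{enumerate}
\item[(D1)] They do not depend on $D_\bullet$, and are contravariant for holomorphic maps of pairs.
\item[(D2)] A proper map $g:Z\to Z'$ with $D=g^{-1}(D')$ and $Z\setminus D\cong Z'\setminus D'$ induces isomorphisms.
\item[(D3)] If $D$ is a simple normal crossing (snc) divisor, then $\cH^{p,q}(Z,D)=H^q(Z,\Omega^p(\log D)(-D))$. This group is computed by the complex $\cA(Z,D)\subset S(Z,D)$ of smooth forms whose pull-back to each component of $D$ vanishes.
\end{enumerate}

Let now $D=\{z_1\cdots z_l=0\}$ locally be an snc divisor. We write $L(Z,D)$ for the logarithmic Dolbeault complex of Burgos \cite{Bu}, and $L_c(Z,D)$ for its compactly supported part. It is generated over the smooth forms by $\log|z_i|^2$, $dz_i/z_i$ and $d\ov z_i/\ov z_i$ for $i\leq l$. Giving these generators weight $1$ defines a real filtration $W$, with $W_0L=\cA(Z)$. Pull-back by a map $g$ with $g^{-1}(D')\subset D$ preserves $L$ and $W$.

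By \cite{Bu}, the inclusion of $\Omega^\bullet(\log D)$ is a bifiltered quasi-isomorphism of sheaves. Thus $L^{p,\bullet}$ is a fine resolution of $\Omega^p(\log D)$. Moreover, for $m\geq1$, the filtration $F$ is strict on $\gr^W_mL$, and
\[H^k(\gr^W_mL)=H^{k-m}(D^{(m)})(-m)\]
is pure of weight $k+m$. Here $D^{(m)}$ is the disjoint union of the $m$-fold intersections, which is empty for $m>n$.

Consider the logarithmic frame, in which $dz_i,d\ov z_i$ are replaced by $dz_i/z_i,d\ov z_i/\ov z_i$ for $i\leq l$. In this frame a form $\alpha\in\cA(Z,D)$ has coefficients $O(|z_1\cdots z_l|)$, while those of $\beta\in L_c(Z,D)$ grow at most like powers of logarithms. Hence
\[\langle\alpha,\beta\rangle=\int_Z\alpha\wedge\beta\]
converges, Stokes' formula has no boundary term along $D$, and the pairing descends to $\db$-cohomology.

Assume that $Z$ is a resolution of a Stein space, which is an isomorphism outside $D$. Then $\cH^{p,q}(Z,D)$ is a Fr\'echet space, finite-dimensional for $q>0$. By Serre duality \cite{Se}, the pairing identifies its topological dual with
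\begin{equation}\label{eq:Serre}
H_c^{n-q}(Z,\Omega^{n-p}(\log D))=H^{n-q}(L_c^{n-p,\bullet}(Z,D)).
\end{equation}

Finally, we recall the Chern-Levine-Nirenberg inequality \cite[III, (3.3)]{Dem}. If $K$ is a compact subset of $Z$ and $v$ is a bounded plurisubharmonic function on $Z$, then
\begin{equation}\label{eq:CLN}
\int_K(i\del\db v)^n\leq C_K\sup|v|^n.
\end{equation}

\subsection{Shells and contractions}
Let $\Sigma$ be a shell. By \cite{Ro,AS}, since $n\geq3$, a neighbourhood of $\Sigma$ embeds in a normal Stein space in which $\Sigma$ bounds, on its pseudoconvex side, a relatively compact domain $V$ with finitely many singular points. This filling is unique by Hartogs' theorem.

Let $i_+(\Sigma)$ and $i_-(\Sigma)$ be the convex and the concave boundary of $Y$. Attaching $V$ along $i_-(\Sigma)$ gives a strongly pseudoconvex space $\hat V$ and an embedding $\sigma:V\to\hat V$. The Remmert reduction of $\hat V$ is again a Stein filling of $\Sigma$. We thus get a modification $\pi:\hat V\to V$ over a finite set, equal to the identity near the boundary, and a map
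\[f=\pi\circ\sigma:V\to V.\]
All these data extend to a neighbourhood of $\ov V$. The next statement adapts the reduction used for Kato manifolds in \cite[Section 1]{IOP}.

\begin{proposition}\label{prop:shell}
If $X$ has a shell, then it has a shell with the following properties.
\begin{enumerate}
\item $V=\{|z|<\varepsilon\}$ is a Milnor ball of a normal isolated singularity $(V,o)\subset(\CC^d,0)$, possibly smooth.
\item There is $\kappa<1$ with $|f(z)|\leq\kappa|z|$ near $\ov V$.
\item The positive-dimensional fibres of $\pi$ over $V^*=V\setminus\{o\}$ lie in the interior of $Y$.
\end{enumerate}
\end{proposition}

We call such a shell \emph{conical}, and \emph{centred} if moreover $\pi$ is an isomorphism over $V^*$.

\begin{proof}
Start from any shell, with data $Y_0,V_0,f$. Let $\tilde X=\bigcup_k\gamma^kY_0$ be the associated infinite cyclic cover, where $\gamma$ takes the convex boundary of $Y_0$ to the concave one. Attach $V_0$ to $Y_0\cup\dots\cup\gamma^{k-1}Y_0$, and let $\pi_k$ be the Remmert reduction of the resulting space onto $V_0$. By the identity principle, $\pi_k$ equals $f^k$ on the attached copy of $V_0$, and the $\pi_k$ define a map
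\[\varpi:\bigcup_{k\geq0}\gamma^kY_0\to\ov V_0,\qquad \varpi\circ\gamma=f\circ\varpi.\]

The set $K=f(\ov V_0)$ is compact in $V_0$. There is $\kappa_0<1$ such that $\diam g(K)\leq\kappa_0\diam g(V_0)$ for all bounded holomorphic functions $g$. Otherwise Montel's theorem would give a $g$ with $\diam g(K)=1\geq\diam g(V_0)$, contradicting the open mapping theorem. It follows that the sets $f^k(\ov V_0)$ shrink to a fixed point $o$, and that $(df_o)^k\to0$ on the Zariski tangent space. Embed the germ $(V_0,o)$ in this tangent space, with a Hermitian norm for which $\|df_o\|<1$. Then (1) and (2) hold on a small ball $V$. We may assume that $\pi_1$ is an isomorphism over $\ov V\setminus\{o\}$ and, taking a generic radius, that every $\pi_k$ is an isomorphism near $\del V$.

Over a compact subset of $V_0\setminus\{o\}$, the map $\varpi$ coincides with $\pi_k$ for large $k$. Hence $\Sigma=\varpi^{-1}(\del V)$ is a copy of $\del V$, which is connected by normality. It bounds the open set $\Omega=\varpi^{-1}(V)$, which contains $\gamma^kY_0$ for large $k$ and satisfies $\gamma\ov\Omega\subset\Omega$. So $Y=\ov\Omega\setminus\gamma\Omega$ is a fundamental domain, and $\Sigma$ embeds in $X$ as a shell with filling $V$. The new map $\pi$ equals $\varpi$ on $Y$ and $f$ on the attached copy of $V$.

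Finally, $f$ is injective over $\ov V\setminus\{o\}$. The fibres of $\pi$ are connected, so a positive-dimensional fibre over $V^*$ cannot meet $\sigma(\ov V)$. This gives (3).
\end{proof}

\section{Dolbeault and de Rham Cohomology}

We first consider a centred shell. Choose a projective resolution $r:M\to V$ which is an isomorphism over $V^*$, such that $E=r^{-1}(o)=\bigcup E_i$ is an snc divisor and $-\sum a_iE_i$ is $r$-ample for some $a_i>0$. Replacing $\sigma(V)$ by $M$ in $\hat V$ gives a second resolution $\hat r:\hat M\to V$, also an isomorphism over $V^*$, and an open embedding $j:M\to\hat M$ with $\hat r\circ j=f\circ r$. Put $\hat E=\hat r^{-1}(o)$. This set contains $j(E)$, and need not be an snc divisor.

Let $N$ be a projective resolution of $V$, isomorphic to it over $V^*$, with snc fibre $E_N$ over $o$ and with morphisms over $V$
\[M\xleftarrow{\ a\ }N\xrightarrow{\ b\ }\hat M.\]
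All these resolutions are chosen over a neighbourhood of $\ov V$. By (D2), $a^*$ and $b^*$ are isomorphisms on $\cH^{p,q}$. So we can define
\[T=j^*(b^*)^{-1}a^*:\cH^{p,q}(M,E)\to\cH^{p,q}(M,E).\]
For $q=0$ this is the pull-back of holomorphic forms by $f$. For $q>0$ the space is finite-dimensional. In both cases $T$ is continuous.

\begin{proposition}\label{prop:key}
For all $p,q$, the operator $1-T$ is an isomorphism. Moreover,
\[b^*j_!-a^*:L_c(M,E)\to L_c(N,E_N)\]
is a weak equivalence, where $j_!$ denotes extension by zero.
\end{proposition}

\begin{proof}
Let $\alpha\in\cA^{p,q}(M,E)$ be $\db$-closed. Let $\beta$ be a smooth, $\db$-closed, compactly supported $(0,n-q)$-form with values in $\Omega^{n-p}(\log E)$. Every class in \eqref{eq:Serre} has such a representative.

\emph{Step 1.} We claim that for every $k\geq1$,
\begin{equation}\label{eq:Tk}
\langle T^k[\alpha],[\beta]\rangle=\int_{V\setminus f^{-k}(o)}(f^k)^*\alpha\wedge\beta.
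\end{equation}
By Hironaka's theorem, there is a modification $g_0:Z\to M$ such that $D=g_0^{-1}(E)$ is an snc divisor and the maps $f^irg_0$, $0\leq i\leq k$, lift to holomorphic maps $h_i:Z\to N$. Put $g_i=ah_i$, which is consistent for $i=0$. We have $bh_{i+1}=jg_i$, since this holds on a dense open set. All these are maps of pairs, so by (D1)
\[g_i^*T=h_{i+1}^*b^*(b^*)^{-1}a^*=g_{i+1}^*.\]
Hence $g_0^*T^k[\alpha]=[g_k^*\alpha]$ in $\cH^{p,q}(Z,D)$. Pairing with $g_0^*\beta\in L_c(Z,D)$ gives \eqref{eq:Tk}.

\emph{Step 2.} We construct a K\"ahler metric on $V^*$ with bounded potential, for which $\alpha$ is small. Let $s_i$ be the canonical section of $\mathcal O(E_i)$, and put $|s|=\prod|s_i|$. For suitable Hermitian metrics with $|s_i|<1$, and for large $C_0$, the function
\[\varphi_0=\sum a_i\log|s_i|^2+C_0|z|^2\]
is on $M\setminus E$ a potential for a K\"ahler form $\omega_M$ defined near $\ov M$. Put
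\[\omega_{\log}=\omega_M+\sum i\del\log|s_i|^2\wedge\db\log|s_i|^2.\]
This metric is locally equivalent to the one making the logarithmic frame orthonormal. So $|\beta|_{\log}\leq C$, and $|\alpha|_{\log}\leq C|s|$ over the compact set $f(\ov V)$.

For $\epsilon>0$ we have
\[i\del\db|s_i|^{2\epsilon}\geq\epsilon^2|s_i|^{2\epsilon}\,i\del\log|s_i|^2\wedge\db\log|s_i|^2-C\omega_M.\]
Therefore $\varphi=\varphi_0+\eta\sum|s_i|^{2\epsilon}$ satisfies $i\del\db\varphi\geq c|s|^{2\epsilon}\omega_{\log}$ for small $\eta>0$. The function $\psi=e^{\epsilon\varphi}$ is continuous on $\ov V$, vanishes at $o$ and is smooth elsewhere. It satisfies
\[\omega:=i\del\db\psi\geq\epsilon e^{\epsilon\varphi}\,i\del\db\varphi\geq c|s|^{\tau}\omega_{\log},\qquad\tau=2\epsilon(1+\max a_i).\]
Hence $|\cdot|_\omega\leq C|s|^{-n\tau}|\cdot|_{\log}$ on forms of any degree.

The functions $z\circ r$ have exactly $E$ as common zero set. So $c|z|\leq|s|\leq C|z|^\mu$ for some $0<\mu\leq1$. Choosing $\epsilon$ with $n\tau\leq\mu/2$, we obtain
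\begin{equation}\label{eq:small}
|\alpha|_\omega\leq C|z|^{\mu/2}\ \text{ on }f(\ov V)\setminus\{o\},\qquad|\beta|_\omega\leq C|z|^{-\mu/2}.
\end{equation}

\emph{Step 3.} On $V\setminus f^{-k}(o)$ consider the metric $\omega_k=\omega+(f^k)^*\omega$. From now on the constants do not depend on $k$. Since $\omega_k$ dominates both of its summands, \eqref{eq:small} and the inequality $|f^k(z)|\leq\kappa^k|z|$ give
\[|(f^k)^*\alpha|_{\omega_k}\leq C\kappa^{k\mu/2}|z|^{\mu/2},\qquad|\beta|_{\omega_k}\leq C|z|^{-\mu/2}.\]
Thus $|(f^k)^*\alpha\wedge\beta|\leq C\kappa^{k\mu/2}\omega_k^n$.

The potential $(\psi+\psi\circ f^k)\circ r$ of $\omega_k$ is continuous on $M$ and plurisubharmonic outside an analytic set, hence everywhere. It is bounded by $2\sup\psi$. By \eqref{eq:CLN}, the mass of $\omega_k^n$ on the support of $\beta$ is bounded independently of $k$. By \eqref{eq:Tk},
\[|\langle T^k[\alpha],[\beta]\rangle|\leq C(\alpha,\beta)\,\kappa^{k\mu/2}.\]
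So the sequence $\kappa^{-k\mu/2}T^k[\alpha]$ is weakly bounded, hence bounded, in the Fr\'echet space $\cH^{p,q}(M,E)$. The series $\sum_kT^k[\alpha]$ then converges for every $[\alpha]$, and inverts $1-T$.

\emph{Step 4.} The map $f$ embeds $V\setminus f^{-1}(o)$ in $V^*$, and on $V^*$ the form $b^*j_!\beta$ is the direct image $f_*\beta$. A change of variables and \eqref{eq:Tk} for $k=1$ give
\[\langle a^*[\alpha],(b^*j_!-a^*)[\beta]\rangle=\langle(T-1)[\alpha],[\beta]\rangle.\]
So on $\db$-cohomology, $b^*j_!-a^*$ is the transpose of $(T-1)(a^*)^{-1}$. The latter is an isomorphism of Fr\'echet spaces, and the second assertion follows.
\end{proof}

\begin{theorem}\label{thm:Dol}
If $X$ has a shell, then its Fr\"olicher spectral sequence degenerates at the first page. For a conical shell, $H^k(Y)$ and $H^k(X)$ carry real mixed Hodge structures, the latter with the usual Hodge filtration, such that
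\[0\to\coker\delta_{k-1}\to H^k(X)\to\ker\delta_k\to0\]
is an exact sequence of mixed Hodge structures. In particular,
\[h^{p,q}_{\db}(X)=\dim\gr_F^p\ker\delta_{p+q}+\dim\gr_F^p\coker\delta_{p+q-1}.\]
\end{theorem}

\begin{proof}
Assume first that the shell is centred. In this proof, forms on $M$, $\hat M$ and $N$ without a support condition are germs along the preimage of $\ov V$. The map $\delta=i_+^*-i_-^*:\cA(Y)\to\cA(\Sigma)$ is onto, with kernel $\cA(X)$. So $\cA(X)$ is weakly equivalent to its fibre. We replace this fibre by a mixed Hodge complex in two steps.

Put $L_Y=L(\hat M,j(E))$ and $L_\Sigma=L(N,E_N)$, and let $\delta=b^*-(ja)^*:L_Y\to L_\Sigma$. The restriction maps $L_Y\to\cA(Y)$ and $L_\Sigma\to\cA(\Sigma)$ are onto and commute with $\delta$. Their kernels are $j_!L_c(M,E)$ and $L_c(N,E_N)$. On these kernels $\delta$ is $b^*j_!-a^*$, a weak equivalence by Proposition \ref{prop:key}. Hence $\cA(X)$ is weakly equivalent to $\fib(L_Y\to L_\Sigma)$.

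Next, choose hypercoverings $\hat E_\bullet$ and $E_{N,\bullet}$ such that both $b$ and $ja$ lift, and form the push-outs
\[B_Y=\big(L_Y\oplus\cA(\hat E_\bullet)\big)/\cA(\hat M),\qquad B_\Sigma=\big(L_\Sigma\oplus\cA(E_{N,\bullet})\big)/\cA(N),\]
where the smooth forms are embedded antidiagonally. These are weakly equivalent to the cones of $S(\hat M,\hat E)\to L_Y$ and $S(N,E_N)\to L_\Sigma$, compatibly with $\delta$. On the groups $\cH^{p,q}$, the map $\delta:S(\hat M,\hat E)\to S(N,E_N)$ induces
\[b^*-a^*j^*=a^*(1-T)(a^*)^{-1}b^*.\]
This is an isomorphism over every ball slightly larger than $V$, by Proposition \ref{prop:key}, and therefore also on germs. We conclude that
\begin{equation}\label{eq:model}
\cA(X)\ \text{ is weakly equivalent to }\ \fib(\delta:B_Y\to B_\Sigma).
\end{equation}

We have an exact sequence
\begin{equation}\label{eq:B}
0\to\cA(\hat E_\bullet)\to B_Y\to L_Y/\cA(\hat M)\to0,
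\end{equation}
and a similar one for $B_\Sigma$. Define $W_mB_Y=W_m\cA(\hat E_\bullet)$ for $m\leq0$. For $m>0$, let $W_mB_Y$ be the preimage of $W_mL_Y/\cA(\hat M)$. Do the same for $B_\Sigma$. By Section 2.2, both are mixed Hodge complexes, and $\delta$ preserves $W$. This is the construction of Durfee \cite{Du}, and $B_\Sigma$ defines the usual mixed Hodge structure of the link.

Since $V$ is topologically a cone, the two complexes $S$ are acyclic once $F$ is forgotten. For the same reason $L_Y$ and $L_\Sigma$ compute $H(Y)$ and $H(\Sigma)$. So the long exact sequence of \eqref{eq:model} is the Mayer-Vietoris sequence of $X$. As the fibre of a morphism of mixed Hodge complexes is a mixed Hodge complex, all the assertions follow.

For a general conical shell, contract the fibres in Proposition \ref{prop:shell}(3). This gives a modification $\nu:X\to X'$ over finitely many points of a manifold $X'$ with a centred shell, and a corresponding map $Y\to Y'$. The push-forward $\nu_*$ is a left inverse of $\nu^*$ in de Rham and Dolbeault cohomology. The cone of $\nu^*$ depends, up to weak equivalence, only on neighbourhoods of the modified points. It can therefore be computed by performing the same modifications in $\mathbb P^n$, which yields a Moishezon manifold. So $F$ is strict on this cone, and its cohomology $R^k\cong\ker\nu_*$ is pure of weight $k$. We get
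\[H^k(X)=H^k(X')\oplus R^k,\qquad H^k(Y)=H^k(Y')\oplus R^k,\]
the first decomposition being filtered, and $\delta_k$ vanishes on $R^k$. The theorem for $X$ follows from the one for $X'$.
\end{proof}

\section{Bott-Chern Cohomology}

We now fix a conical shell. The numerical formula will require the condition
\begin{equation}\label{eq:P}
H^k(\Sigma)\text{ is pure of weight }k\text{ for all }k<n.\tag{P}
\end{equation}
It holds if $(V,o)$ is smooth. It also holds if $(V,o)$ is quasi-homogeneous. Indeed, by the Gysin sequence and the hard Lefschetz theorem, $H^k(\Sigma)$ is then the primitive cohomology of a projective orbifold for $k<n$. In general $H^n(\Sigma)$ is dual to $H^{n-1}(\Sigma)(n)$ \cite[Chapter 6]{PS}, so under \eqref{eq:P} it is pure of weight $n+1$.

\begin{lemma}\label{lem:weights}
Under \eqref{eq:P}, $H^k(Y)$ is pure of weight $k$ for $k<n$, and $H^n(Y)$ has weights $\geq n$.
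\end{lemma}

\begin{proof}
We may assume that the shell is centred. The sequence \eqref{eq:B} and its analogue give exact sequences of mixed Hodge structures
\begin{gather*}
H^k(\hat E)\to H^k(Y)\to H^{k+1}_E(M),\\
H^k_{E_N}(N)\to H^k(E_N)\to H^k(\Sigma)\to H^{k+1}_{E_N}(N).
\end{gather*}
Here $H^k(\hat E)$ and $H^k(E_N)$ have weights $\leq k$, while the groups with supports in degree $k$ have weights $\geq k$. Because of the push-forward maps, $b^*$ is injective on $H^k(\hat E)=H^k(\hat M)$, and $a^*$ is injective on $H_E^{k+1}(M)$. It follows that $b^*$ embeds $W_{k-1}H^k(Y)$ in $W_{k-1}H^k(\Sigma)$, and that $(ja)^*$ embeds $H^k(Y)/W_k$ in $H^k(\Sigma)/W_k$. The first target vanishes for $k\leq n$ and the second for $k<n$.
\end{proof}

We say that $F$ and $\ov F$ are \emph{opposed} on $H^n(X)$ if $H^n(X,\CC)=F^p\oplus\ov F^{n+1-p}$ for all $p$. By \eqref{eq:dual}, it is enough to check either that all these sums are direct, or that all of them span. This property does not say that the weight filtration of Theorem \ref{thm:Dol} is trivial.

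\begin{lemma}\label{lem:pot}
Let $X$ be an LCK manifold with potential. Then $X$ has a centred shell for which $f$ is invertible, $\delta_k=1-f^*$ and \eqref{eq:P} holds. Moreover, $F$ and $\ov F$ are opposed on $H^n(X)$.
\end{lemma}

\begin{proof}
By \cite{OV10,OV}, $X$ embeds in a linear Hopf manifold. Replacing the linear contraction by a power, we write $X=\tilde X/\langle A\rangle$, where $\tilde X$ is a connected closed submanifold of $\CC^d\setminus\{0\}$. Its closure is analytic by the Remmert-Stein theorem. Let $A=A_sU$ be the Jordan decomposition, with $A_s=\operatorname{diag}(\lambda_i)$, and put $R^x=\operatorname{diag}(|\lambda_i|^x)$ for $x\in\CC$.

The ideal of $\tilde X$ at $0$ is $A$-invariant. Passing to finite jets and using Krull's theorem, we see that it is invariant under the Zariski closure of $\langle A\rangle$. Hence so is $\tilde X$. This group contains $A_s$, $U$, all the $R^x$, and a copy of $\CC^*$ acting with positive weights.

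Define a function $t$ by $\sum|z_i|^2|\lambda_i|^{2t}=1$. It is plurisubharmonic, $t\circ A_s=t-1$, and $t\circ R^x=t-\operatorname{Re}x$. The level set $\tilde X\cap\{t=0\}$ is a connected Sasakian submanifold of a weighted sphere \cite{BG}. The Hermitian metric
\[\omega_0=i\del\db t+i\del t\wedge\db t\]
is invariant under $A_s$ and $R^x$. Choosing the Jordan basis so that $U$ is close to the identity, we have $t\circ A<t$, so this level set is a shell. Its filling is an open subset of the normalization of $\tilde X\cup\{0\}$, which is quasi-homogeneous, and $f=A$. This proves the first assertion.

Let now $\xi\in(F^p\cap\ov F^q)H^n(X)$ with $p+q=n+1$. Take representatives in $F^p\cA$ and in $\ov F^q\cA$. Write their difference as $d(w_++w+w_-)$, with $w_+\in F^p\cA$, $w_-\in\ov F^q\cA$ and $w$ of type $(p-1,q-1)$. Comparing types shows that $\del w$ is closed and represents $\xi$. We will show that $\xi$ vanishes on $\Sigma$. Then $\xi$ lies in $\coker\delta_{n-1}$, a substructure of pure weight $n-1$, and so $\xi=0$.

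The group $H^{n-1}(\Sigma)=H^{n-1}(\tilde X)$ is spanned by the primitive basic harmonic forms $u$ of pure type \cite[Chapter 7]{BG}. As forms on $\tilde X$, they are closed, bounded for $\omega_0$, and satisfy $u\wedge\del\db t=0$. We must show that $m=\int_\Sigma u\wedge\del w$ vanishes. Fix $\chi\in C_c^\infty(\RR)$ with integral $1$, and put
\[\Phi(x)=\int_{\tilde X}\chi(t+x)\,\del t\wedge\db t\wedge u\wedge w,\qquad x\in\RR.\]
We have $m=\pm\int\chi(t+x)\,dt\wedge u\wedge\del w$. The form $\chi(t+x)\del t\wedge u$ is $\del$-closed, while
\[\del\big(\chi(t+x)\,\db t\wedge u\big)=\chi'(t+x)\,\del t\wedge\db t\wedge u.\]
Integration by parts gives $\Phi'=\pm m$. So it suffices to prove that $\Phi(k)=o(k)$ for integers $k\to+\infty$.

The entries of $U^l$ are polynomials in $l$, and $U$ commutes with $R^x$. Hence $|t\circ U^l-t|\leq C\log(2+|l|)$ everywhere, and the $\omega_0$-norm of $dU^l$ is bounded by a polynomial in $|l|$. Every $z\in\tilde X$ is of the form $A^ly$, with $y$ in a fixed compact set and $|l|\leq C(1+|t(z)|)$. Since $A^*w=w$, we obtain
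\[|w|_{\omega_0}\leq C(1+|t|)^C.\]
Now change variables by $A_s^k$ in $\Phi(k)$, and use $(A_s^k)^*w=(U^{-k})^*w$. With $K=\{t\in\operatorname{supp}\chi\}$, the argument of Step 3 above gives
\[|\Phi(k)|\leq C(\log k)^C\int_K\big(\omega_0+(U^{-k})^*\omega_0\big)^n.\]
On a fixed neighbourhood of $K$, choose $M_k=O(\log k)$ such that $v_k=t\circ U^{-k}+M_k\geq1$. Then $i\del\db v_k^2\geq(U^{-k})^*\omega_0$, and similarly for $k=0$. By \eqref{eq:CLN}, the last integral is $O((\log k)^{2n})$. Hence $m=0$.
\end{proof}

\begin{theorem}\label{thm:BC}
Let $X$ have a conical shell $\Sigma$. For all $p,q$ there is an exact sequence
\begin{equation}\label{eq:BC}
0\to\frac{H^{p+q-1}(X,\CC)}{F^p+\ov F^q}\to H^{p,q}_{BC}(X)\to (F^p\cap\ov F^q)H^{p+q}(X,\CC)\to0.
\end{equation}
Assume \eqref{eq:P}, and let $c^{p,q}$, $p+q<n$, be the Hodge numbers of $\coker\delta_{p+q}$. Then
\begin{equation}\label{eq:num}
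h^{p,q}_{BC}(X)-h^{p,q}_{\db}(X)=\begin{cases}c^{p-1,q-1}-c^{p,q-1}&p+q<n\\ c^{p-1,q-1}&p+q=n\\ c^{n-p-1,n-q}&p+q>n.\end{cases}
\end{equation}
For $p+q\in\{n,n+1\}$ we assume here in addition that $\coker\delta_{n-1}=0$, or that $X$ is LCK with potential and $\Sigma$ is as in Lemma \ref{lem:pot}.
\end{theorem}

\begin{proof}
Put $k=p+q$. We use the standard description of Bott-Chern cohomology as a cone, see \cite{Sch}. Consider the difference map $F^p\cA(X)\oplus\ov F^q\cA(X)\to\cA(X)$. Its kernel $\cA^{\geq p,\geq q}$ begins in degree $k$, and its cokernel $\cA^{<p,<q}$ ends in degree $k-2$. The connecting map between their cohomologies is $\pm\del\db$. So the $k$-th cohomology of its fibre is $H^{p,q}_{BC}(X)$. By Theorem \ref{thm:Dol}, we have $H(F^p\cA)=F^pH$ and $H(\ov F^q\cA)=\ov F^qH$. The long exact sequence then gives \eqref{eq:BC}.

Assume \eqref{eq:P}. For $k<n$, Lemma \ref{lem:weights} shows that $\ker\delta_k$ is pure of weight $k$. Call its Hodge numbers $e^{p,q}$. Then $H^k(X)$ has only the weights $k-1$ and $k$, so it splits over $\RR$ as the direct sum of $\coker\delta_{k-1}$ and $\ker\delta_k$. Thus for $p+q<n$,
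\begin{equation}\label{eq:low}
h_{\db}^{p,q}=e^{p,q}+c^{p,q-1},\qquad h_{BC}^{p,q}=e^{p,q}+c^{p-1,q-1}.
\end{equation}

Next we check that, under either additional assumption, $F$ and $\ov F$ are opposed on $H^n(X)$. For manifolds with potential this is Lemma \ref{lem:pot}. If $\coker\delta_{n-1}=0$, then $H^n(X)\subset H^n(Y)$ has weights $\geq n$. So $F^p+\ov F^{n+1-p}$ spans each weight-graded piece, hence the whole space. For $k=n$, the right-hand term of \eqref{eq:BC} therefore has dimension $h^{p,q}_{\db}$, and the left-hand term has dimension $c^{p-1,q-1}$.

Finally, let $k>n$. By \eqref{eq:dual}, the left-hand term of \eqref{eq:BC} is dual to
\[(F^{n+1-p}\cap\ov F^{n+1-q})H^{2n-k+1}(X).\]
This vanishes by the splitting above if $k>n+1$, and by opposedness if $k=n+1$. The right-hand term is dual to $H^{2n-k}(X)/(F^{n+1-p}+\ov F^{n+1-q})$, so
\[h^{p,q}_{BC}=e^{n-p,n-q}+c^{n-p,n-q-1}+c^{n-p-1,n-q}.\]
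The first two summands add up to $h_{\db}^{n-p,n-q}=h_{\db}^{p,q}$.
\end{proof}

\section{Relations between cohomologies}

We now specialize Theorem \ref{thm:BC} to the two classical families. We then note that the Dolbeault numbers still determine the Bott-Chern numbers, as in \cite[Corollary 5.2]{IO}.

\begin{corollary}\label{cor:Kato}
A Kato manifold satisfies $h^{p,q}_{BC}=h^{p,q}_{\db}$, with exactly three exceptions:
\[h_{BC}^{0,1}=h_{\db}^{0,1}-1,\qquad h_{BC}^{1,1}=h_{\db}^{1,1}+1,\qquad h_{BC}^{n-1,n}=h_{\db}^{n-1,n}+1.\]
\end{corollary}

\begin{proof}
The filling of a spherical shell is a ball. So the germ $(V,o)$ in Proposition \ref{prop:shell} is smooth, and the conical shell is again a sphere. Thus \eqref{eq:P} holds, $c^{0,0}=1$, and $\coker\delta_k=0$ for $0<k<n$. Now apply \eqref{eq:num}.
\end{proof}

\begin{corollary}\label{cor:pot}
Let $X$ be an LCK manifold with potential, and let $c^{p,q}$ be the Hodge numbers of the coinvariants of $f^*$ on $H^{p+q}(\Sigma)$. Then
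\[h_{BC}^{p,q}(X)=\begin{cases}c^{p,q}+c^{p-1,q-1}&p+q<n\\ c^{p-1,q-1}+c^{p,q-1}+c^{p-1,q}&p+q=n\\ c^{n-p,n-q}+c^{n-p-1,n-q}+c^{n-p,n-q-1}&p+q>n.\end{cases}\]
If $X$ is Vaisman, then $c^{p,q}=h_0^{p,q}$.
\end{corollary}

\begin{proof}
Here $\delta_k=1-f^*$ is an endomorphism, so $e^{p,q}=c^{p,q}$. Moreover, $\ker\delta_n$ is dual to $(\coker\delta_{n-1})(n)$. Theorem \ref{thm:Dol} then gives $h_{\db}^{p,q}=c^{p,q-1}+c^{p-1,q}$ for $p+q=n$. The formula follows from \eqref{eq:num}, \eqref{eq:low} and Serre duality.

If $X$ is Vaisman, then $h^{p,q}_{\db}=h_0^{p,q}+h_0^{p,q-1}$ for $p+q<n$ by \cite[Theorem 3.1]{IO}. Comparing with \eqref{eq:low}, we get $c^{p,q}=h_0^{p,q}$ by induction on $q$.
\end{proof}

\begin{corollary}
Under the assumptions of \eqref{eq:num}, the Dolbeault numbers of $X$ determine its Bott-Chern numbers.
\end{corollary}

\begin{proof}
For $p+q<n$, the relation \eqref{eq:low} gives $h_{\db}^{p,q}-h_{\db}^{q,p}=c^{p,q-1}-c^{p-1,q}$. Hence
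\[c^{p,q-1}=\sum_{i=0}^p\big(h_{\db}^{p-i,q+i}-h_{\db}^{q+i,p-i}\big).\]
This determines the $c^{p,q}$ of total degree at most $n-2$, and only these occur in \eqref{eq:num}.
\end{proof}

\section{A shell with non-pure cohomology}\label{sec:ex}

The following example uses the toric constructions of Tsuchihashi \cite{Ts} and Sankaran \cite{Sa}. The point is to produce a shell.

\begin{proposition}
There is a compact threefold $X$ with a shell such that $H^1(\Sigma)=\RR$ has weight $0$ and
\[b_1(X)=2,\qquad h^{0,1}_{\db}(X)=2,\qquad h^{0,1}_{BC}(X)=0.\]
In particular, \eqref{eq:num} fails for $X$, and $X$ is bimeromorphic neither to a Kato manifold nor to an LCK manifold with potential.
\end{proposition}

\begin{proof}
Let $\zeta=2\cos(2\pi/7)$. Embed the ring $\Lambda=\ZZ[\zeta]$ as a lattice in $\RR^3$, so that $\zeta\approx(-1.80,-0.45,1.25)$. The unit $\eta=\zeta^2$ satisfies $\Lambda=\ZZ[\eta]$ and $\eta_1>\eta_3>1>\eta_2>0$. Put $\Gamma=\langle\eta\rangle$ and $Q=\{x\in\RR^3\mid x_1,x_2>0\}$. Let $\cC$ be the convex cone generated by $\Gamma$ and $-\zeta\Gamma$.

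Write $\eta_3=\eta_1^\lambda\eta_2^{1-\lambda}$ with $0<\lambda<1$. The function $\ell=x_1^\lambda x_2^{1-\lambda}$ is concave, and $x_3/\ell$ is $\Gamma$-invariant. Therefore
\[\cC\setminus\{0\}=\{x\in Q\mid-\ell_-\leq x_3\leq\ell_+\},\]
where $\ell_\pm$ are piecewise linear functions of $(x_1,x_2)$ comparable to $\ell$. The two-dimensional faces of $\cC$ are spanned by the pairs $v,\eta v$ with $v\in\Gamma\cup-\zeta\Gamma$. They are regular, since $v$ is a unit and $1,\eta,\eta^2$ is a basis of $\Lambda$.

By Dirichlet's theorem there is a totally positive unit $u$ with $u_1,u_2>1$. After replacing it by a large power, $u(\cC\setminus\{0\})$ lies in the interior of $\cC$, and $(u-2)\cC\subset\cC$. Choose regular $\Gamma$-invariant fans $\Delta$ and $\hat\Delta\supset u\Delta$ with support $\cC$, finite modulo $\Gamma$, which do not subdivide the proper faces of $\cC$. They are obtained by triangulating and then making star subdivisions of the non-regular cones.

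On the torus $\Lambda\otimes\CC^*$, define $\ord$ by $|\chi^m|=e^{-\langle m,\ord\rangle}$. In the toric manifold of $\Delta$, let $Z$ be the union of $\ord^{-1}(Q)$ and the boundary strata. It is open. The ratio $x_1/x_2$ and its inverse are locally bounded on $Z$, and $\eta$ multiplies this ratio by $\eta_1/\eta_2$. So $\Gamma$ acts freely and properly on $Z$. Define $\hat Z$ in the same way from $\hat\Delta$.

For a two-dimensional face $\tau$ of $\cC$, let $m_\tau\in\cC^\vee$ be its primitive normal. Complete it to a basis $m_\tau,m'_\tau,m''_\tau$ whose characters are coordinates on the chart $\CC^*\times\CC^2$ of $\tau$. Every non-zero lattice point of $\cC^\vee$ has positive first two coordinates, and the rays of $\cC$ accumulate only at the first two axes. So after adding large multiples of $m_\tau$, we may assume $m'_\tau,m''_\tau\in\cC^\vee$. Make these choices $\Gamma$-equivariantly, and put
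\[\rho=\sum_\tau\big(|\chi^{m_\tau}|^2+|\chi^{m'_\tau}|^2+|\chi^{m''_\tau}|^2\big).\]
For a non-zero lattice point $m\in\cC^\vee$, the numbers $\langle m,\eta^kx\rangle$ grow exponentially as $k\to\pm\infty$, locally uniformly in $x\in Q$. So $\rho$ is a real analytic $\Gamma$-invariant function on $Z$ and on $\hat Z$. It vanishes exactly on the strata of the cones which meet the interior of $\cC$. The complement of these strata is the same in $Z$ and $\hat Z$, and $\rho$ is strictly plurisubharmonic on it.

At a point of the torus, $\rho<1$ forces $\ord\in\cC\setminus\{0\}$. So for $\varepsilon<1$, the set $\{\rho\leq\varepsilon\}$ is closed in the union of the closed unit polydiscs of the charts, and it is compact modulo $\Gamma$. Take $\varepsilon$ so small that $\rho$ has no critical value in $(0,\varepsilon]$. The sets $\{\rho<\varepsilon\}/\Gamma$ in $Z/\Gamma$ and $\hat Z/\Gamma$ are then connected strongly pseudoconvex manifolds $M$ and $\hat M$, with the same connected boundary $\Sigma$.

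Since $(u-2)\cC\subset\cC$, we have $\rho\circ u\leq\rho^2$ on $\ov M$. So $u$ embeds $\ov M$ in $\hat M$. Remove $u(M)$ from the closure of $\hat M$, and glue the two boundary components by $u$. This gives a compact threefold $X$ with shell $\Sigma$. The singularity $(V,o)$ is obtained by contracting $E=\{\rho=0\}/\Gamma$, onto which $M$ retracts.

The set $\{\rho=0\}$ is a union of compact toric manifolds, arranged according to a subdivision of the contractible interior of $\cC$. Hence $H^1(E)=H^1(\Gamma)=\RR$. This group vanishes on the components of $E$, so it has weight $0$. The same holds for $\hat M$. The classes of exceptional divisors are linearly independent in $H^2(M)$, so $H^1(\Sigma)=H^1(M)$ and $H^1(Y)=H^1(\hat M)$. As $u$ commutes with $\Gamma$, we have $\delta_1=0$.

By Theorem \ref{thm:Dol}, $H^1(X)$ is two-dimensional of weight $0$, so $h^{0,1}_{\db}=2$. By \eqref{eq:BC}, $h^{0,1}_{BC}=0$. The formula \eqref{eq:num} would give the difference $-c^{0,0}=-1$. Finally, $b_1$ is a bimeromorphic invariant, and by \eqref{eq:low} it is odd whenever \eqref{eq:P} holds.
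\end{proof}

\end{document}
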